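\documentclass[10pt,a4paper]{article}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PL}{\mathit{PreLie}}
\newcommand{\Br}{\mathit{Brace}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\title{\bf On the embedding of $\PL$ algebras with divided symmetries into brace algebras}
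\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cesaro described the algebras over the monad $\Lambda(\PL,-)$ when the ground ring is a field, and the algebras over $\Gamma(\PL,-)$ whose underlying module is free. We strengthen both descriptions to embedding theorems and extend them to modules with torsion. Over a field of characteristic $p$, the $p$-restricted $\PL$-algebras are exactly the $\PL$-subalgebras of brace algebras, and also of dendriform algebras. For flat modules over any ring, and for all modules over a Dedekind ring, a $\Gamma\PL$-structure is equivalent to Cesaro's operations with one more relation, and it always embeds into a brace algebra of Hochschild cochains. We give a basis of the enveloping brace algebra. Finally, we determine the integrally closed domains over which the embedding exists for every module.
\end{abstract}

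\section*{Introduction}
This paper deals with the representation of $\PL$-algebras with divided symmetries by Hochschild cochains, and with their description on modules which are not free.

Let $\K$ be a commutative ring. A $\PL$-algebra is a $\K$-module with a bilinear product $\{-,-\}$ whose associator is symmetric in its last two arguments. Besides the monad $S(\PL,-)$ of these algebras, Fresse's theory \cite{Fre} provides a monad $\Gamma(\PL,-)$ made of invariant tensors. The image of the trace map from the first to the second is a third monad $\Lambda(\PL,-)$.

Cesaro proved two theorems about them \cite[Theorems A and B]{Ces}. Over a field of characteristic $p$, the $\Lambda\PL$-algebras are the $p$-restricted $\PL$-algebras of Dzhumadil'daev \cite{Dzh}, defined by
\[ R_y^p(x)=\{x,y^{\{p\}}\},\qquad\text{where } R_y(x)=\{x,y\},\quad y^{\{p\}}=R_y^{p-1}(y). \]
On a free module, a $\Gamma\PL$-structure is a family of \emph{weighted braces} $\{x;y_1,\dots,y_n\}_{r_1,\dots,r_n}$ subject to relations (1)--(7), which we recall in Section~\ref{ss:weighted}. Cesaro also showed that every brace algebra is a $\Gamma\PL$-algebra. Ikonicoff later gave a presentation of $\Gamma P$-algebras for every reduced operad $P$ over a field \cite{Iko} (see also \cite{DFI}), and Verstraete treated differential graded $\Gamma\PL$-algebras \cite{Ver}.

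These presentations determine identities. They do not say whether every $\Gamma\PL$-algebra lies inside a brace algebra, as every restricted Lie algebra lies inside an associative algebra. In characteristic zero, $\PL$-algebras embed into brace algebras by Li, Mo and Zhao \cite{LMZ} and Dotsenko and Foissy \cite{DF}. They embed into dendriform algebras by Dotsenko and Tamaroff \cite{DT} and Gubarev \cite{Gub}. In characteristic $p$, Dokas \cite{Dok} found a necessary condition and constructed a restricted dendriform envelope, without an injectivity statement.

We solve the embedding problem in all characteristics and weaken the freeness assumption at the same time. Call a $\K$-module $V$ \emph{admissible} if, for every maximal ideal $\m$ of positive residue characteristic, $V_\m$ is a filtered colimit of direct sums of cyclic $\K_\m$-modules. Flat modules are admissible. So are all modules over a field, over $\Z$, over $\Z/n$, and over a Dedekind or Pr\"ufer domain.

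\begin{customthm}{A}[Theorem \ref{thm:A}]
Assume that $p\K=0$ for a prime $p$. For a $\PL$-algebra on an admissible module, the following are equivalent: it is $p$-restricted; it is a $\Lambda\PL$-algebra; it embeds into a $\Gamma\PL$-algebra; it embeds into a brace algebra; it embeds into a dendriform algebra.
\end{customthm}

In the presence of torsion, the weighted braces satisfy one further relation, for $\lambda\in\K$:
\begin{equation}\tag{8}
\lambda\{x;y_1,\dots,y_n\}_{r_1,\dots,r_n}=0\qquad\text{whenever }\lambda y_1=0\text{ and }r_1\geq1 .
\end{equation}

\begin{customthm}{B}[Theorem \ref{thm:B}]
Let $V$ be an admissible module over any ring $\K$. A $\Gamma\PL$-structure on $V$ is equivalent to a family of weighted braces satisfying (1)--(8). Every such algebra embeds into the brace algebra $\prod_{n\geq0}\Hom(W^{\otimes n},W)$ for some module $W$. If $V$ is a direct summand of a direct sum of cyclic modules, one can take $W=V$.
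\end{customthm}

Relation (8) is automatic for flat modules, so these statements contain both of Cesaro's theorems. For free modules we also obtain a Poincar\'e--Birkhoff--Witt theorem.

\begin{customthm}{C}[Theorem \ref{thm:C}]
Let $L$ be a $\Gamma\PL$-algebra, or a $p$-restricted $\PL$-algebra with $p\K=0$, which is free as a module. Its enveloping brace algebra has an explicit basis of planar rooted trees, independent of the operations of $L$.
\end{customthm}

One would like Theorem B to hold for all modules over all rings. This is false.

\begin{customthm}{D}[Theorems \ref{thm:D1} and \ref{thm:D2}]
Let $\m$ run over the maximal ideals of $\K$ of positive residue characteristic.
\begin{enumerate}
\item Relations (1)--(7) alone describe the $\Gamma\PL$-structures on all $\K$-modules if and only if every $\K_\m$ is a field.
\item Let $\K$ be an integrally closed domain. Then all $\Gamma\PL$-algebras embed into brace algebras if and only if every $\K_\m$ is a valuation ring. The same condition is necessary and sufficient for all $\Gamma\PL$-structures to be determined by their weighted braces.
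\end{enumerate}
\end{customthm}

Thus Theorem B holds for all modules over $\Z$ or $\F_p[s]$, but not over $\Z[s]$ or $\F_p[s,t]$. We also show that a $\Lambda\PL$-algebra on a free $\Z/4$-module need not embed into a $\Gamma\PL$-algebra. For rings other than integrally closed domains, we obtain a necessary condition and a sufficient condition for the embedding property, but no complete classification.

As in the classical proof of the Poincar\'e--Birkhoff--Witt theorem, we construct a representation recursively. The obstructions vanish because of Radford's description of the shuffle algebra \cite{Rad}. In characteristic zero, the role of freeness over the symmetric algebra is already central in \cite{DF}. The reduction to sums of cyclic modules goes back to the work of Lazard \cite{Laz} and Cartier \cite{Car} on Lie algebras. Our main counterexample is in the spirit of those of Cohn \cite{Coh} and Lundkvist \cite{Lun}.

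\section*{Contents}
Section 1 fixes the background on monads and braces. Section 2 proves a purity property of the shuffle algebra, which we use in Section 3 to construct the representation. Theorem A is deduced in Section 4, and Theorems B and C in Section 5. Section 6 contains the examples which lead to Theorem D.

\section{Monads and brace algebras}
The material of this section is essentially known. Numbered references to \cite{Ces} follow its arXiv version.

\subsection{The monads on arbitrary modules}\label{ss:monads}
For an operad $P$ with $P(0)=0$ and any module $V$, put
\[ S(P,V)=\bigoplus_n (P(n)\otimes V^{\otimes n})_{\Sg_n},\qquad \Gamma(P,V)=\bigoplus_n (P(n)\otimes V^{\otimes n})^{\Sg_n}. \]
The product $\mu$ of $\Gamma(P,-)$ is the composite \cite[1.1.18]{Fre}
\[ \Gamma(P,\Gamma(P,V))\longrightarrow\Gamma(P\,\tilde\circ\,P,V)\cong\Gamma(P\circ P,V)\longrightarrow\Gamma(P,V), \]
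where $\tilde\circ$ and $\circ$ are the invariant and coinvariant composition products. The first arrow need not be invertible, but it exists for all $V$, since it only uses the canonical maps $M^G\otimes M'^{\,G'}\to(M\otimes M')^{G\times G'}$. The product is natural in $P$ and compatible with the trace $Tr:S(P,-)\to\Gamma(P,-)$. The trace is an isomorphism for the brace and dendriform operads, on whose bases the symmetric groups act freely.

The operad $\PL$ has a basis of labelled rooted trees \cite{CL}. Hence
\[ \Gamma(\PL,V)=\bigoplus_\tau (V^{\otimes\tau})^{\Aut\tau}, \]
where $\tau$ runs over the unlabelled rooted trees and $V^{\otimes\tau}$ has one factor for each vertex. The morphism $\PL\to\Br$ sends a tree to the sum of its planar structures \cite{Cha}. It is a split injection of $\K$-modules in each arity. Therefore $\Gamma(\PL,-)$ is a submonad of $S(\Br,-)$ on the category of all modules, and every brace algebra is a $\Gamma\PL$-algebra.

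The functor $S(\PL,-)$ preserves surjections, so $\Lambda(\PL,-)$ is a quotient monad of it. A $\PL$-algebra is thus a $\Lambda\PL$-algebra precisely when its structure map vanishes on the kernel of $Tr$.

\subsection{Brace algebras}
Let $T(W)=\bigoplus_{n\geq0}W^{\otimes n}$. We write its elements as words, and equip it with the deconcatenation coproduct $\Delta$, the counit $\varepsilon$ and the shuffle product $\sh$. On any graded module, $\pi$ denotes the projection onto degree one.

\begin{lmm}\label{lmm:cofree}
Let $E$ be an $\mathbb N$-graded coalgebra and let $\phi,\psi:E\to T(W)$ be coalgebra morphisms, not necessarily graded. If $\pi\phi=\pi\psi$ in degrees at most $n$, then $\phi=\psi$ in degrees at most $n$.
\end{lmm}
\begin{proof}
The component of $\phi$ in $W^{\otimes k}$ is the $k$-fold coproduct followed by $(\pi\phi)^{\otimes k}$.
\end{proof}

Let $C(W)=\Hom(T(W),W)=\prod_{n\geq0}\Hom(W^{\otimes n},W)$. For $g_1,\dots,g_k\in C(W)$ and a word $w$, set
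\begin{equation}\label{eq:ins}
(g_1\cdots g_k)\cdot w=\sum w_0\,g_1(w_1)\,w_2\cdots g_k(w_{2k-1})\,w_{2k},
\end{equation}
where the sum is over the factorizations $w=w_0\cdots w_{2k}$ into possibly empty words. This defines a coalgebra morphism $T(C(W))\otimes T(W)\to T(W)$ such that
\begin{equation}\label{eq:proj}
\pi(U\cdot w)=\pi(U)(w)+\varepsilon(U)\pi(w).
\end{equation}

\begin{dfn}
A brace algebra is a module $B$ with a linear map $B\to C(B)$, $x\mapsto x\langle-\rangle$, such that $x\langle1\rangle=x$ and $x\langle u\rangle\langle v\rangle=x\langle u\star v\rangle$. Here $u\star v$ is given by \eqref{eq:ins}, the letters of $u$ being regarded as elements of $C(B)$.
\end{dfn}

The product $\star$ is associative by Lemma \ref{lmm:cofree}, and the $\PL$-product of $B$ is $x\langle y\rangle$. The module $C(W)$ is a brace algebra for $g\langle U\rangle(w)=g(U\cdot w)$. These are the usual braces of Hochschild cochains, taken without signs \cite{GV}.

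A dendriform algebra \cite{Lod} has two products $\prec,\succ$, with sum $\star$, such that
\[ (u\prec v)\prec w=u\prec(v\star w),\quad (u\succ v)\prec w=u\succ(v\prec w),\quad (u\star v)\succ w=u\succ(v\succ w). \]
It is a $\PL$-algebra for $\{x,y\}=x\prec y-y\succ x$. The following fact is due to Chapoton and Ronco \cite{Cha,Ron}.

\begin{lmm}\label{lmm:dend}
Every brace algebra $B$ is a $\PL$-subalgebra of a dendriform algebra.
\end{lmm}
\begin{proof}
On $\bigoplus_{n\geq1}B^{\otimes n}$, for $x,y\in B$ and $\Delta v=\sum v'\otimes v''$, put
\[ (xu)\prec v=\sum x\langle v'\rangle\,(u\star v''),\qquad u\succ(yv)=y\,(u\star v). \]
The sum of these products is $\star$ by \eqref{eq:ins}. The three axioms follow because $\star$ is associative and compatible with $\Delta$, and because $x\langle u\rangle\langle v\rangle=x\langle u\star v\rangle$. Finally $x\prec y=x\langle y\rangle+xy$ and $y\succ x=xy$.
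\end{proof}

\subsection{Weighted braces}\label{ss:weighted}
Let $D(V)$ be Roby's divided power algebra \cite{Rob}, with generators $\gamma_r(y)$. Let $j:D(V)\to T(V)$ be the bialgebra morphism with $j(\gamma_r(y))=y^{\otimes r}$. We write $e(y)=\sum_r\gamma_r(y)$ when $y$ is a formal series with coefficients in $V$ and no constant term.

The operations $\{x;y_1,\dots,y_n\}_{r_1,\dots,r_n}$ are always assumed linear in $x$. Cesaro's relations (1)--(5) concern permutations, zero weights, scalar multiples, repeated entries and sums. They are the defining relations of $D(V)$. They therefore say that there is a linear map $V\otimes D(V)\to V$, $x\otimes u\mapsto x\{u\}$, with
\[ \{x;y_1,\dots,y_n\}_{r_1,\dots,r_n}=x\{\gamma_{r_1}(y_1)\cdots\gamma_{r_n}(y_n)\}. \]
Relation (6) is $x\{1\}=x$. Relation (7), once its denominators are cancelled, is the coefficientwise form of
\begin{equation}\tag{7}
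x\{e(y)\}\{e(z)\}=x\bigl\{e\bigl(z+y\{e(z)\}\bigr)\bigr\},\qquad y=\sum s_iy_i,\quad z=\sum t_kz_k,
\end{equation}
where the $s_i$ and $t_k$ are indeterminates.

Let $\theta:\Gamma(\PL,V)\to V$ be a $\Gamma\PL$-structure. Its weighted braces are $x\{u\}=\theta(x\otimes j(u))$, where $x\otimes j(u)$ is placed on a corolla with root $x$. In a brace algebra this gives $x\{u\}=x\langle j(u)\rangle$, as in \cite[Proposition 6.4]{Ces}.

\begin{lmm}\label{lmm:nec}
The weighted braces of any $\Gamma\PL$-algebra $V$ satisfy (1)--(8).
\end{lmm}
\begin{proof}
Relations (1)--(6) are clear. In a brace algebra, \eqref{eq:ins} gives
\[ je(y)\star je(z)=je\bigl(z+y\langle je(z)\rangle\bigr), \]
whence (7). So (7) holds in $\Gamma(\PL,V)\subset S(\Br,V)$ and in its quotient $V$. Relation (8) holds because $\lambda y=0$ implies $\lambda y^{\otimes r}=0$ for $r\geq1$.
\end{proof}

\section{Admissible modules and the shuffle algebra}
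\subsection{Admissible modules}
Flat modules are filtered colimits of free modules, hence admissible. A direct summand of a direct sum of cyclic modules is admissible, being the colimit of the iterates of an idempotent. If the ideals of a ring are totally ordered, its finitely presented modules are direct sums of cyclic modules \cite{War}. Consequently all $\K$-modules are admissible as soon as the ideals of $\K_\m$ are totally ordered for every $\m$ of positive residue characteristic. Note that $\K_\m$ contains $\Q$ for the remaining maximal ideals.

\begin{lmm}\label{lmm:gen}
If $V$ is admissible, then $\Gamma(\PL,V)$ is generated by $V$ under the weighted braces and linear combinations.
\end{lmm}
\begin{proof}
For a free module $F$ this is the normal form of \cite[Section 5.2]{Ces}: the orbit sum of a decorated tree is a weighted brace of its root and of the orbit sums of its distinct branches. So the assertion for $V$ is equivalent to the surjectivity of $\Gamma(\PL,F)\to\Gamma(\PL,V)$, for any surjection $F\to V$ with $F$ free.

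Invariants of finite groups commute with localization and filtered colimits. We may therefore assume that $\K\supset\Q$, or that $V$ is a direct sum of cyclic modules. In the first case we average. In the second case $\PL(n)\otimes V^{\otimes n}$ is a direct sum of cyclic modules whose generators are permuted by $\Sg_n$. Its invariants are spanned by orbit sums, and these lift.
\end{proof}

\subsection{Lyndon words}
We treat two cases in parallel. For a module $L$, define a graded bialgebra $H$ and a graded ideal $N\subset H$ as follows.
\begin{itemize}
\item \emph{Case $\Gamma$.} Take $H=D(L)$, and let $N$ be generated by the $\lambda\gamma_r(y)$ with $\lambda y=0$ and $r\geq1$.
\item \emph{Case $\Lambda$.} Assume $p\K=0$. Take $H=\Sym(L)$, and let $N$ be generated by the $y^p$ with $y\in L$.
\end{itemize}
In both cases there is a bialgebra morphism $j:H\to T(L)$ which is the identity on $H_1=L$, and $j(N)=0$. Let $A=H/N$, with augmentation ideal $A^+$. The formation of $A$ commutes with localization and with filtered colimits. If $L\subset W$, shuffling makes $T(W)$ an $A$-module. We study the multiplication map
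\[ \nu:A^+\otimes_AT(W)\longrightarrow T(W). \]

Let $Y$ be a totally ordered alphabet. Every word factors uniquely as $w=l_1^{n_1}\cdots l_k^{n_k}$ with Lyndon words $l_1>\dots>l_k$. By the theorem of Radford \cite{Rad}, in the form \cite[Theorem 6.1]{Reu}, the element
\[ P_w=\frac{l_1^{\sh n_1}\sh\cdots\sh l_k^{\sh n_k}}{n_1!\cdots n_k!} \]
is the sum of $w$ and an integral combination of lexicographically smaller rearrangements of $w$.

\begin{dfn}\label{dfn:red}
Let $X\subset Y$. In case $\Gamma$, a word is reduced if no letter of $X$ is one of its Lyndon factors. In case $\Lambda$, it is reduced if each letter of $X$ occurs as a Lyndon factor with multiplicity divisible by $p$.
\end{dfn}

\begin{lmm}\label{lmm:lyndon}
Let $W=\bigoplus_{y\in Y}(\K/I_y)\,y$ and $L=\bigoplus_{x\in X}(\K/I_x)\,x$, for ideals $I_y$. Then $\nu$ is injective, and the reduced words span a complement to its image.
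\end{lmm}
\begin{proof}
For a multidegree $\alpha\in\mathbb N^{(Y)}$, let $I_\alpha$ be the sum of the $I_y$ with $\alpha_y>0$. The component of $T(W)$ of multidegree $\alpha$ is free over $\K/I_\alpha$ on the corresponding words. By triangularity, it is also free on the corresponding $P_w$.

In case $\Gamma$, the algebra $A$ is spanned by the monomials $a_\alpha=\prod_{x\in X}\gamma_{\alpha_x}(x)$. In case $\Lambda$, it is spanned by the $a_\alpha=\prod_{x\in X}x^{\alpha_x}$ with all $\alpha_x<p$. In both cases $I_\alpha a_\alpha=0$.

Let $w'$ be reduced, and let $w$ be obtained by adding $\alpha_x$ copies of each $x\in X$ to the Lyndon factors of $w'$. Then $j(a_\alpha)\sh P_{w'}$ is a unit multiple of $P_w$. In case $\Gamma$ the multiple is $1$. In case $\Lambda$ it is a product of integers $(pq+\alpha_x)!/(pq)!$, which are prime to $p$. Every word $w$ arises from exactly one pair $(\alpha,w')$.

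Let $M$ be the span of the $P_{w'}$ with $w'$ reduced. Since $I_{\alpha+\beta}=I_\alpha+I_\beta$, we conclude that $A\otimes M\to T(W)$ is bijective. Hence $\nu$ is injective, and its image is spanned by the $P_w$ with $w$ not reduced. By triangularity again, the reduced words span a complement.
\end{proof}

\subsection{Purity}
An injection is \emph{pure} if it remains injective after tensoring with any module. This property is local and passes to filtered colimits.

\begin{prp}\label{prp:pure}
Let $L$ be admissible and pure in $W$. Then $\nu$ is a pure injection. If $W=L$ is a direct summand of a direct sum of cyclic modules, then $\nu$ is a split injection.
\end{prp}
\begin{proof}
The last assertion follows from Lemma \ref{lmm:lyndon}, since $\nu$ is then a retract of a split injection.

For the first, we may assume that $\K$ is local. Write $W/L$ as a filtered colimit of finitely presented modules. By purity, the extension $W$ splits when pulled back to each of them. Passing to the colimit, we are reduced to the case $W=L\oplus W'$.

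Suppose that $\K\supset\Q$. Then $A=\Sym(L)$, and $\nu$ is a morphism of Schur functors in $(L,W')$, defined by maps of $\Q[\Sg_a\times\Sg_b]$-modules. These maps are injective by Lemma \ref{lmm:lyndon} applied to rational vector spaces. They split by Maschke's theorem, and so does $\nu$.

Otherwise, a second passage to the colimit allows us to assume that $L$ is a direct sum of cyclic modules. Let $T_k$ be the summand of $T(L\oplus\K\omega)$ spanned by the words with exactly $k$ occurrences of a new letter $\omega$. Shuffling with letters of $L$ preserves the order of the other letters, so
\[ T(L\oplus W')\cong\bigoplus_k T_k\otimes W'^{\otimes k} \]
as $A$-modules. By Lemma \ref{lmm:lyndon}, each map $A^+\otimes_AT_k\to T_k$ is a split injection. The same is therefore true of $\nu$.
\end{proof}

\section{A representation by Hochschild cochains}
We now give $L$ operations. In case $\Gamma$, we assume that $L$ has weighted braces satisfying (1)--(8), and $x\{u\}$ is as in Section \ref{ss:weighted}. In case $\Lambda$, we assume that $L$ is a $p$-restricted $\PL$-algebra, and $x\{y_1\cdots y_n\}$ denotes the value of the corolla with root $x$ and leaves $y_1,\dots,y_n$. In both cases we obtain a linear map $L\otimes H\to L$ with $x\{1\}=x$.

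We use the following calculation \cite[Lemma 4.14]{Ces}, applied over $\F_p$:
\begin{equation}\label{eq:res}
\text{a $\PL$-algebra in characteristic $p$ is $p$-restricted if and only if } x\{y^p\}=0\text{ for all }x,y.
\end{equation}
The product in the next lemma is that of Oudom and Guin \cite{OG} in case $\Lambda$. In case $\Gamma$ it is a linearization of the circular product of \cite{Ver}.

\begin{lmm}\label{lmm:prod}
We have $x\{N\}=0$, and there is a coalgebra morphism $*:H\otimes H\to H$ such that:
\begin{enumerate}
\item[(a)] $x\{u\}\{v\}=x\{u*v\}$;
\item[(b)] $\pi(u*v)=\pi(u)\{v\}+\varepsilon(u)\pi(v)$;
\item[(c)] $u*v-uv\in\bigoplus_{k<a+b}H_k$ for $u\in H_a$ and $v\in H_b$.
\end{enumerate}
\end{lmm}
\begin{proof}
\emph{Case $\Gamma$.} The equality $x\{N\}=0$ is (8). The part of bidegree $(a,b)$ of $e(z+y\{e(z)\})$ is a bihomogeneous polynomial law in $(y,z)$. By the universal property of divided powers \cite{Rob}, there is therefore a bilinear product with
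\[ e(y)*e(z)=e(z+y\{e(z)\}). \]
The coefficients of the series $e(y)\otimes e(z)$ span $H\otimes H$, so identities can be checked on these series. The map $*$ is a coalgebra morphism because every $e(y)$ is group-like. Property (a) is (7), and (b) and (c) are read off the formula.

\emph{Case $\Lambda$.} Using the iterated coproduct of $v$, put
\[ (y_1\cdots y_n)*v=\sum y_1\{v_{(1)}\}\cdots y_n\{v_{(n)}\}\,v_{(n+1)}. \]
This is a coalgebra morphism satisfying (b) and (c). Property (a) is the rule for composing corollas in the rooted tree operad. For $z\in L$, let $\partial_z$ be the derivation of $H$ extending $R_z$. It preserves degrees and kills $y^p$, so
\[ x\{y^puz\}=x\{y^pu\}\{z\}-x\{y^p\,\partial_zu\}. \]
Starting from \eqref{eq:res}, induction on the degree of $u$ gives $x\{y^pu\}=0$.
\end{proof}

\begin{dfn}
A linear map $\iota$ from $L$ to a brace algebra is compatible if
\[ \iota(x\{u\})=\iota(x)\langle T(\iota)j(u)\rangle\qquad\text{for all }x\in L,\ u\in H. \]
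\end{dfn}

In case $\Gamma$ this means that $\iota$ preserves the weighted braces. In case $\Lambda$ it means that $\iota$ is a morphism of $\PL$-algebras.

Recall that $W$ is \emph{pure-injective} if linear maps into $W$ extend along pure injections.

\begin{prp}\label{prp:rep}
Let $L\subset W$. Assume that $\nu$ is a split injection, or that $\nu$ is a pure injection and $W$ is pure-injective. Then there is a compatible map $L\to C(W)$, $x\mapsto f_x$, with $f_x(1)=x$.

If $M=\bigoplus_nM_n$ is a graded complement to the image of $\nu$, the bilinear map $(x,w)\mapsto f_x(w)$ may be prescribed arbitrarily on $L\times M_n$ for all $n\geq1$.
\end{prp}
\begin{proof}
Let $f:L\to C(W)$ be any linear map with $f_x(1)=x$. For $u\in H$ and $w\in T(W)$, write $u\cdot w$ for $(T(f)j(u))\cdot w$. Compatibility means that
\[ \delta(x,u,w)=f_{x\{u\}}(w)-f_x(u\cdot w) \]
vanishes identically. This always holds for $u\in H_0$.

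Let $u\in H_a$ with $a\geq1$ and $w\in W^{\otimes b}$, and call $a+b$ the total degree. By \eqref{eq:ins}, the element $u\cdot w$ depends only on the values of $f$ on words of length at most $b$, and
\begin{equation}\label{eq:lead}
u\cdot w=j(u)\sh w+\text{words of length less than }a+b .
\end{equation}

Suppose that $\delta$ vanishes in total degrees less than $n$, where $n\geq1$. Add a linear map $g:L\otimes W^{\otimes n}\to W$ to the values of $f$ on words of length $n$. This does not change $\delta$ in total degrees less than $n$. In total degree $n$, for $a\geq1$, it subtracts $g(x\otimes(j(u)\sh w))$ from $\delta(x,u,w)$. We must therefore solve
\begin{equation}\label{eq:solve}
g\bigl(x\otimes(j(u)\sh w)\bigr)=\delta(x,u,w)\qquad(a\geq1,\ a+b=n).
\end{equation}

We first claim that
\begin{equation}\label{eq:assoc}
(u*v)\cdot w=u\cdot(v\cdot w)
\end{equation}
whenever $u,v,w$ are homogeneous and their degrees have sum at most $n$. Both sides are coalgebra morphisms $H\otimes H\otimes T(W)\to T(W)$. By \eqref{eq:proj} and Lemma \ref{lmm:prod}(b), the difference of their projections onto $W$ is $\delta(\pi(u),v,w)$. If $\pi(u)\neq0$, then $u$ has degree one, so $(v,w)$ has total degree less than $n$ and this difference vanishes. The claim follows from Lemma \ref{lmm:cofree}.

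Now let $u,v$ have positive degrees, and let the degrees of $u,v,w$ have sum $n$. From \eqref{eq:assoc} and Lemma \ref{lmm:prod}(a) we get
\[ \delta(x,u*v,w)=\delta(x\{u\},v,w)+\delta(x,u,v\cdot w). \]
The first term on the right has total degree less than $n$, so it vanishes. By Lemma \ref{lmm:prod}(c), formula \eqref{eq:lead} and the induction hypothesis, the identity reduces to
\[ \delta(x,uv,w)=\delta(x,u,j(v)\sh w). \]
Moreover $\delta(x,u,w)=0$ for $u\in N$, since $x\{u\}=0$ and $j(u)=0$. Hence $\delta$ induces a linear map
\[ L\otimes\bigl(A^+\otimes_AT(W)\bigr)_n\longrightarrow W. \]
Under either assumption, this map extends along $\mathrm{id}_L\otimes\nu$ to $L\otimes W^{\otimes n}$. The extension solves \eqref{eq:solve}. When a complement is given, the extension can be chosen arbitrarily on $L\otimes M_n$.

The values of $f$ on words of length $n$ are changed only at step $n$. The induction therefore produces a map for which $\delta=0$.
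\end{proof}

\begin{crl}\label{crl:emb}
If $L$ is admissible, there is an injective compatible map $L\to C(W)$ for some module $W$. If $L$ is a direct summand of a direct sum of cyclic modules, one can take $W=L$.
\end{crl}
\begin{proof}
The double character module $W=\Hom_\Z(\Hom_\Z(L,\Q/\Z),\Q/\Z)$ is pure-injective and contains $L$ as a pure submodule. Apply Propositions \ref{prp:pure} and \ref{prp:rep} to this module, or to $W=L$ for the last assertion. The map is injective because $f_x(1)=x$.
\end{proof}

\section{The embedding of $\Lambda\PL$-algebras}
\begin{thm}\label{thm:A}
Assume that $p\K=0$, and let $L$ be a $\PL$-algebra on an admissible module. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $L$ is $p$-restricted;
\item[(ii)] $L$ is a $\Lambda\PL$-algebra;
\item[(iii)] $L$ is a $\PL$-subalgebra of a $\Gamma\PL$-algebra;
\item[(iv)] $L$ is a $\PL$-subalgebra of a brace algebra;
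\item[(v)] $L$ is a $\PL$-subalgebra of a dendriform algebra.
\end{enumerate}
\end{thm}
\begin{proof}
Corollary \ref{crl:emb} gives (i)$\Rightarrow$(iv), and Lemma \ref{lmm:dend} gives (iv)$\Rightarrow$(v). The trace is an isomorphism for the dendriform operad, so dendriform algebras are $\Gamma\PL$-algebras; this gives (v)$\Rightarrow$(iii).

If $L\subset L'$ with $L'$ a $\Gamma\PL$-algebra, the composite $S(\PL,L)\to L\subset L'$ factors through the trace. This gives (iii)$\Rightarrow$(ii). Finally, the corolla with root $x$ and $p$ leaves equal to $y$ is fixed by $\Sg_p$, so its trace is zero. Thus (ii)$\Rightarrow$(i) by \eqref{eq:res}.
\end{proof}

Over a field of characteristic $p$, Dokas \cite{Dok} considers more general restricted $\PL$-algebras, which carry a $p$-map. In our right-handed convention, one of his axioms is $\{x,y^{[p]}\}=R_y^p(x)$. A dendriform algebra is such an algebra for $y^{[p]}=y^{\star p}$, and the left adjoint of this construction is his restricted envelope $U_p$.

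\begin{crl}
The map $L\to U_p(L)$ is injective if and only if $y^{[p]}=y^{\{p\}}$ for all $y\in L$.
\end{crl}
\begin{proof}
Put $d=y^{\star p}-y^{\{p\}}$ in the free dendriform algebra on $x,y$. By Dokas's axiom and Theorem \ref{thm:A} we have $\{x,d\}=0$, that is, $x\prec d=d\succ x$. This free algebra has a basis of pairs formed by a planar binary tree and a word \cite{Lod}. The two sides involve the distinct words $xy^p$ and $y^px$, so both vanish. The operation $x\prec-$ takes distinct basis elements to distinct basis elements, hence $d=0$.

Thus $y^{\star p}=y^{\{p\}}$ in every dendriform algebra, and the condition is necessary. Conversely, it implies that $L$ is $p$-restricted. The embedding of Theorem \ref{thm:A}(v) then preserves the $p$-maps, so it factors through $U_p(L)$.
\end{proof}

\section{The monad $\Gamma(\PL,-)$ and the enveloping brace algebra}
\subsection{A presentation on admissible modules}
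\begin{thm}\label{thm:B}
Let $V$ be an admissible module with operations $\{-;-,\dots,-\}_{r_1,\dots,r_n}$ which are linear in the first variable. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] they are the weighted braces of a $\Gamma\PL$-structure on $V$;
\item[(ii)] they satisfy (1)--(8);
\item[(iii)] some linear injection $\iota$ of $V$ into a brace algebra $B$ carries them to the weighted braces of $B$.
\end{enumerate}
The structure in (i) is then unique. Every linear map from $V$ to a $\Gamma\PL$-algebra which preserves the weighted braces is a morphism of $\Gamma\PL$-algebras. One can take $B=C(W)$, with $W=V$ if $V$ is a direct summand of a direct sum of cyclic modules.
\end{thm}
\begin{proof}
Lemma \ref{lmm:nec} gives (i)$\Rightarrow$(ii). Corollary \ref{crl:emb} gives (ii)$\Rightarrow$(iii) and the last assertion.

Assume (iii). Write $\Gamma$ for $\Gamma(\PL,-)$ and $\theta_B$ for the structure map of $B$. The map $\theta_B\Gamma(\iota):\Gamma V\to B$ preserves the weighted braces, so its image lies in $\iota(V)$ by Lemma \ref{lmm:gen}. Define $\theta:\Gamma V\to V$ by $\iota\theta=\theta_B\Gamma(\iota)$. It is the identity on $V$, and
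\[ \iota\theta\mu=\theta_B\,\mu\,\Gamma\Gamma(\iota)=\theta_B\,\Gamma(\theta_B\Gamma(\iota))=\theta_B\,\Gamma(\iota)\Gamma(\theta)=\iota\theta\,\Gamma(\theta). \]
Since $\iota$ is injective, $\theta$ is a $\Gamma\PL$-structure, and it has the given weighted braces.

Finally, let $h$ be a linear map from $V$ to a $\Gamma\PL$-algebra $(V',\theta')$ which preserves the weighted braces. The maps $h\theta$ and $\theta'\Gamma(h)$ agree on $V$ and preserve the weighted braces, so they coincide by Lemma \ref{lmm:gen}. Taking $h=\mathrm{id}$ gives uniqueness.
\end{proof}

If $V$ is flat, (8) follows from (1)--(5). Indeed, $\lambda y=0$ then implies $y=\sum a_iy_i$ with $\lambda a_i=0$, and so $\lambda\gamma_r(y)=0$ in $D(V)$ for $r\geq1$. Cesaro's presentation therefore holds unchanged for flat modules.

\subsection{A basis of the enveloping brace algebra}
Let $L$ be as in Section 3, in either case. Its \emph{enveloping brace algebra} $U(L)$ is generated by the module $L$ with the relations $x\langle j(u)\rangle=x\{u\}$. It is universal for compatible maps.

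Assume that $L$ is free with basis $X$. Write $x[t_1\cdots t_r]$ for the $X$-decorated planar rooted tree with root $x$ and branches $t_1,\dots,t_r$. It represents the element $x\langle t_1\cdots t_r\rangle$ of $U(L)$. We identify $X$ with the set of one-vertex trees, and choose any total order on the set of all these trees.

\begin{dfn}
A tree $x[t_1\cdots t_r]$ is reduced if all the $t_i$ are reduced trees and the word $t_1\cdots t_r$ is reduced in the sense of Definition \ref{dfn:red}.
\end{dfn}

\begin{thm}\label{thm:C}
The reduced trees form a basis of $U(L)$.
\end{thm}
\begin{proof}
Let $Y$ be the set of reduced trees and $W$ the free module on $Y$. By Lemma \ref{lmm:lyndon} and Proposition \ref{prp:rep}, there is a compatible map $f:L\to C(W)$ with $f_x(w)=x[w]$ for all $x\in X$ and all reduced words $w$ in $Y$. It extends to a morphism of brace algebras $\rho:U(L)\to C(W)$. For a reduced tree $t=x[t_1\cdots t_r]$, induction gives
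\[ \rho(t)(1)=f_x\bigl(\rho(t_1)(1)\cdots\rho(t_r)(1)\bigr)=f_x(t_1\cdots t_r)=t. \]
The reduced trees are therefore linearly independent in $U(L)$.

The brace relation shows that the trees span $U(L)$. We prove that a tree $x[t_1\cdots t_r]$ with $d$ vertices is a combination of reduced trees with at most $d$ vertices. We use induction on $d$, and for fixed $d$ on $r$.

By the first induction we may assume that the $t_i$ are reduced. By Lemma \ref{lmm:lyndon}, the word $t_1\cdots t_r$ is a combination of reduced words and of elements $j(u)\sh w$, all of the same multidegree. Here $u$ is a monomial of positive degree and $w$ is a word in $Y$. The reduced words yield reduced trees. For the other terms we use
\[ x\{u\}\langle w\rangle=x\langle j(u)\star w\rangle \]
in $U(L)$. The left side is a combination of trees with fewer than $d$ vertices. By \eqref{eq:ins}, the right side is $x\langle j(u)\sh w\rangle$ plus trees with $d$ vertices and fewer than $r$ branches. The induction hypotheses apply to all these trees.
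\end{proof}

\section{Examples}
\subsection{The torsion relation}
\begin{thm}\label{thm:D1}
Relations (1)--(7) describe the $\Gamma\PL$-structures on all $\K$-modules if and only if $\K_\m$ is a field for every maximal ideal $\m$ of positive residue characteristic.
\end{thm}
\begin{proof}
Assume the condition. All modules are then admissible. The ideal $N\subset D(V)$ vanishes over a field and over a $\Q$-algebra, so it vanishes at every maximal ideal. Hence (8) is automatic, and Theorem \ref{thm:B} applies.

Conversely, let $\m$ have residue characteristic $p$, and let $a\in\m$ be nonzero in $\K_\m$. Let $Q=\K/a\K$, with generator $y$. Put $V=Q\oplus D(Q)$, with projection $q:V\to Q$, and define
\[ x\{u\}=x\cdot D(q)(u)\quad(x\in D(Q)),\qquad x\{u\}=\varepsilon(u)x\quad(x\in Q). \]
We have $q(x\{u\})=\varepsilon(u)q(x)$, from which (7) follows. Relations (1)--(6) are clear.

The polynomial law $t\mapsto t^p$ from $Q$ to $\K/(pa,a^p)$ induces a linear map on $D_p(Q)$ which sends $a\gamma_p(y)$ to $a$. This class is nonzero by Nakayama's lemma in $\K_\m$. Thus $a\{1;y\}_p=a\gamma_p(y)\neq0$ although $ay=0$. By Lemma \ref{lmm:nec}, these operations do not come from a $\Gamma\PL$-structure.
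\end{proof}

\subsection{A $\Gamma\PL$-algebra contained in no brace algebra}
\begin{prp}\label{prp:counter}
Let $\m$ be a maximal ideal whose residue field $k$ has characteristic $p$. Suppose that there is an ideal $I=(\lambda_0,\dots,\lambda_p)$ with $\dim_kI/\m I=p+1$. Then there is a $\Gamma\PL$-algebra $L$ with the following properties:
\begin{enumerate}
\item its structure map is nontrivial, but all its weighted braces of positive weight vanish;
\item it does not embed into any brace algebra.
\end{enumerate}
\end{prp}
\begin{proof}
Note that $I\subset\m$. Let $V$ be generated by $e_0,\dots,e_p$, with relations
\[ \m Ie_i=0,\qquad\lambda_ie_l=\lambda_le_i . \]
The quotient $V^{\otimes n}/IV^{\otimes n}$ is free over $\K/I$ on the words of length $n$. The relations exchange the index of the scalar with the index of any letter. They therefore identify $IV^{\otimes n}$ with the homogeneous polynomials of degree $n+1$ in $k[\xi_0,\dots,\xi_p]$, through
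\[ \lambda_i\,e_{i_1}\cdots e_{i_n}\longmapsto\xi_i\xi_{i_1}\cdots\xi_{i_n}. \]
In particular $\Sg_n$ acts trivially on $IV^{\otimes n}$. The element $z=\lambda_0e_1$ of $V$ is nonzero and satisfies $\m z=0$ and $z\otimes z=0$.

\emph{A linear form.} Let $O\subset V^{\otimes p}$ be the span of the $\Sg_p$-orbit sums of words. Then
\[ (V^{\otimes p})^{\Sg_p}=O+IV^{\otimes p},\qquad O\cap IV^{\otimes p}=IO. \]
In the product of $\lambda_i$ with an orbit sum, the coefficient of $\xi_0\cdots\xi_p$ is $0$ or $p!$, hence zero in $k$. So there is a linear map $\varphi:(V^{\otimes p})^{\Sg_p}\to k$ which vanishes on $O$ and equals this coefficient on $IV^{\otimes p}$.

For $0<i<p$, the form $\varphi$ kills the transfers from $\Sg_i\times\Sg_{p-i}$. Indeed, an invariant of this subgroup is a combination of its orbit sums plus an element of $IV^{\otimes p}$. The transfer sends the first part into $O$, and multiplies the second by $\binom pi\in\m$.

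\emph{The algebra.} Let $L=\K c\oplus V$, with $\K c$ free of rank one. Write $G=\Gamma(\PL,L)=L\oplus G'$, where $G'$ collects the trees with at least two vertices. Define $\theta:G\to L$ to be the identity on $L$. On the corolla with $p$ leaves, let it be the composite
\[ (L\otimes L^{\otimes p})^{\Sg_p}\longrightarrow\K c\otimes(V^{\otimes p})^{\Sg_p}\longrightarrow L,\qquad c\otimes s\longmapsto\varphi(s)z, \]
where the first map is the projection. On all other trees, let it be zero.

We check that $\theta\mu=\theta\,\Gamma(\PL,\theta)$ on $\bigoplus_\tau(G^{\otimes\tau})^{\Aut\tau}$. Both sides equal $\theta$ when $\tau$ has one vertex, and also when all the labels lie in $L$. It remains to show that both vanish when $\tau$ has at least two vertices and some label lies in $G'$.

On the left side, the composite trees have at least three vertices. A corolla with $p$ leaves occurs only if $\tau$ is a corolla with $i$ leaves labelled in $L$, whose root is labelled by a corolla with $p-i$ leaves, where $0<i<p$. The resulting tensor is a transfer from $\Sg_{p-i}\times\Sg_i$, and $\varphi$ kills it.

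On the right side, only the corolla $\tau$ with $p$ leaves can contribute. Since $\theta(G')\subset\K z\subset V$, its root must be labelled in $L$. Let $i\geq1$ be the number of leaves labelled in $G'$. If $i<p$, the summand consists of transfers from $\Sg_i\times\Sg_{p-i}$. If $i=p$, the leaves are mapped into $\K z^{\otimes p}=0$. The right side vanishes in both cases.

Thus $\theta$ is a $\Gamma\PL$-structure. It is nonzero on $G'$, because $\varphi(\lambda_0e_1\cdots e_p)=1$. Its weighted braces of positive weight vanish, because $j(D_p(V))=O$. This proves the first property.

\emph{The obstruction.} Consider a morphism of $\Gamma\PL$-algebras from $L$ to a brace algebra $B$, and denote images by the same letters. Put $b=c\langle e_1\cdots e_p\rangle\in B$. Each tensor $\lambda_ie_1\cdots e_p$ is invariant, so $\lambda_ib=\varphi(\lambda_ie_1\cdots e_p)z$. This gives $\lambda_0b=z$ and $\lambda_2b=0$. Since also $z=\lambda_0e_1$, we obtain in $B$
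\[ z=c\langle(\lambda_0e_1)\,e_2\cdots e_p\rangle=c\langle(\lambda_0b)\,e_2\cdots e_p\rangle=c\langle b\,(\lambda_2e_0)\,e_3\cdots e_p\rangle=c\langle(\lambda_2b)\,e_0\,e_3\cdots e_p\rangle=0 . \]
The morphism is therefore not injective.
\end{proof}

\begin{thm}\label{thm:D2}
For an integrally closed domain $\K$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] every $\Gamma\PL$-algebra embeds into a brace algebra;
\item[(ii)] every $\Gamma\PL$-structure is determined by its weighted braces;
\item[(iii)] $\K_\m$ is a valuation ring for every maximal ideal $\m$ of positive residue characteristic.
\end{enumerate}
\end{thm}
\begin{proof}
Under (iii) all modules are admissible, so Theorem \ref{thm:B} gives (i) and (ii).

Suppose that (iii) fails at $\m$, of residue characteristic $p$. Choose nonzero $a,b\in\K$ such that neither $a/b$ nor $b/a$ lies in $\K_\m$. Put $\lambda_i=a^ib^{p-i}$ and $I=(\lambda_0,\dots,\lambda_p)$. If the $\lambda_i$ were dependent in $I/\m I$, then $a/b$ would be a root of a polynomial over $\K_\m$ with a unit coefficient. Over a local integrally closed domain, such a root or its inverse belongs to the ring \cite[Theorem 67]{Kap}. This contradicts the choice of $a$ and $b$.

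Proposition \ref{prp:counter} therefore applies, and (i) fails. The projection $\Gamma(\PL,L)\to L$ is a second structure on $L$ with the same weighted braces, so (ii) fails too.
\end{proof}

For an arbitrary ring, conditions (i) and (ii) hold if the finitely generated ideals of each such $\K_\m$ are principal. They fail if one of these ideals needs more than $p$ generators. We do not settle the intermediate cases.

\subsection{A $\Lambda\PL$-algebra contained in no $\Gamma\PL$-algebra}
\begin{prp}
Over $\K=\Z/4$, there is a $\Lambda\PL$-algebra, free of rank $6$, which is not a $\PL$-subalgebra of any $\Gamma\PL$-algebra.
\end{prp}
\begin{proof}
Let $M$ be free on $a_0,a_1,b_0,b_1,c$, with the endomorphism $t$ given by
\[ a_0\mapsto a_1\mapsto2b_0,\qquad b_0\mapsto b_1\mapsto2c,\qquad c\mapsto0. \]
Then $t^2M\subset2M$, so $2t^2=0$ and $t^4=0$. On $L=M\oplus\K y$, put $\{m,y\}=tm$ for $m\in M$, and let all other products of basis elements vanish. This is a $\PL$-algebra.

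A tree with at least two vertices, decorated by basis elements, has value zero unless it is a corolla with root $m\in M$ and $n$ leaves equal to $y$. In that case its value is $t^nm$ and its stabilizer has order $n!$. The trace of a decorated tree is its orbit sum multiplied by the order of its stabilizer. So the kernel of the trace is spanned by the multiples $\lambda\tau$ of decorated trees with $\lambda\,|\mathrm{Stab}\,\tau|=0$. All these have value zero, because $2t^2=t^4=0$. Hence $L$ is a $\Lambda\PL$-algebra.

Consider a morphism of $\PL$-algebras from $L$ to a $\Gamma\PL$-algebra. Since $\{y,y\}=0$, relation (7) gives, for every $x$ in the target,
\[ \{\{x,y\},y\}=2\{x;y\}_2,\qquad \{\{x;y\}_2;y\}_2=6\{x;y\}_4+\{x;y,\{y;y\}_2\}_{1,1}. \]
In particular $2\{y;y\}_2=0$. It follows that
\[ 2c=\{2b_0;y\}_2=2\{\{a_0;y\}_2;y\}_2=12\{a_0;y\}_4+\{a_0;y,2\{y;y\}_2\}_{1,1}=0 \]
in the target, whereas $2c\neq0$ in $L$.
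\end{proof}

\end{document}
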